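\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\ucr}{cr}
\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Partial orientations and the crossing number\\ of cones over regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cone $CG$ of a graph $G$ is obtained by adding a vertex adjacent to all the vertices of $G$. Alfaro, Arroyo, Der\v{n}\'ar, and Mohar conjectured that if $G$ is a simple graph with crossing number $k$, then $CG$ has crossing number at least $k+(\sqrt2-o(1))k^{3/4}$. Complete graphs attain this value. We bound $\ucr(CG)$ from below in terms of any partial orientation of $G$, and we use this bound to prove the conjecture for regular graphs, in the form $\ucr(CG)\ge k+\sqrt2\,k^{3/4}-\frac{11}{2}k^{1/2}$. Regular graphs for which this is asymptotically tight are almost complete. The same bound proves the conjecture for graphs with few vertices of large degree, and for graphs whose maximum average degree is either small or asymptotically as large as $k$ allows. We do not prove the conjecture for all graphs: in general we obtain the constant $1/\sqrt2$ in place of $\sqrt2$.
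\end{abstract}

\section{Introduction}\label{sec:intro}

At a workshop in 2013, while looking for an approach to Albertson's conjecture, Richter asked how much the crossing number of a graph must grow when a universal vertex is added (see~\cite{AADM}). The {\em cone} $CG$ of a graph $G$ consists of $G$ and a new vertex, the {\em apex}, joined to every vertex of $G$. Richter's question was whether $\ucr(G)\ge\ucr(K_n)$ implies $\ucr(CG)\ge \ucr(K_{n+1})$. Alfaro, Arroyo, Der\v{n}\'ar, and Mohar~\cite{AADM} found a counterexample for $n=6$, and then studied the asymptotic behavior of the {\em increment}
\[
I(G):=\ucr(CG)-\ucr(G).
\]
Write $k=\ucr(G)$. They gave the lower bound $I(G)\ge\sqrt{k/2}$, whose order of magnitude is right if multiple edges are allowed. For simple graphs they conjectured that complete graphs are asymptotically extremal. Their conjecture, which we call the {\em cone conjecture}, amounts to the inequality
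\begin{equation}\label{e:conj}
I(G)\ \ge\ (\sqrt2-o(1))\,k^{3/4}\qquad\text{as } k\to\infty .
\end{equation}
They showed that the constant $\sqrt2$ cannot be increased if the Harary-Hill formula~\cite{HH} for $\ucr(K_n)$ is correct, and this formula has recently been proved~\cite{OpenAI}. They also remarked that $I(G)=\Omega(k^{3/4})$ for graphs with quadratically many edges. We know of no earlier proof of~(\ref{e:conj}) for any broad class of graphs that contains the complete graphs.

From now on all graphs are simple. It is convenient to put
\[
s:=(64k)^{1/4},
\]
so that $s$ is asymptotically the order of a complete graph with crossing number $k$. Since $\sqrt2\,k^{3/4}=4k/s$, the cone conjecture says that $I(G)\ge(4-o(1))k/s$.

Our main tool is a lower bound on $I(G)$ that depends on a choice of directions for some of the edges. In a {\em partial orientation} of $G$, each edge is either left undirected or is directed from one of its ends (the {\em tail}) to the other (the {\em head}). The {\em load} of a vertex $v$ is the number of undirected edges incident with $v$, plus twice the number of directed edges with tail $v$. We prove the following in Section~\ref{sec:main}.

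\begin{theorem}\label{th:main}
Let $L\ge5$ be a real number. Suppose that $G$ has a partial orientation in which every vertex has load at most $L$, and let $U$ be the subgraph formed by the undirected edges. Then
\[
I(G)\ \ge\ \frac{2\,\bigl(\ucr(G)+\ucr(U)\bigr)}{L+5}.
\]
\end{theorem}

For instance, if no edge is directed and $G$ has maximum degree $d\ge5$, then $I(G)\ge 4k/(d+5)$. This is best possible except for the additive constant in the denominator: for even $d$, the Harary-Hill formula gives $I(K_{d+1})=4\ucr(K_{d+1})/(d-2)$.

Let $\mad(G)$ denote the maximum of the average degrees of the subgraphs of $G$. It follows from a recent inequality of Hungerl\"ander~\cite{Hu} that $\mad(G)\le s+6$. Combining this with suitable partial orientations, we prove the cone conjecture for the following classes:

\begin{itemize}
\item regular graphs (Theorem~\ref{th:regular});
\item more generally, graphs in which all but $o(s)$ vertices have degree at most $(1+o(1))s$ (Theorem~\ref{th:few});
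\item graphs with $\mad(G)\le s/2$ (Corollary~\ref{cor:sparse});
\item graphs with $\mad(G)\ge(1-o(1))s$ (Theorem~\ref{th:dense}).
\end{itemize}

The first, second, and fourth classes contain the complete graphs, so for each of them the constant $\sqrt2$ is optimal. These classes do not cover all graphs, and the full conjecture remains open. For an arbitrary graph we obtain one half of the conjectured bound (Corollary~\ref{cor:all}).

The proof builds on two redrawing operations from~\cite{AADM}: moving edges to a second page along the edges at the apex, and moving one vertex to the position of the apex. We replace them by a single operation that moves arbitrary sets of vertices and edges at the same time, and whose cost can be computed exactly. Choosing these sets at random extends the standard counting argument that compares $\ucr(K_{n+1})$ with $\ucr(K_n)$.

In Section~\ref{sec:classes} we verify the conjecture for the classes listed above. Section~\ref{sec:remarks} describes the graphs that are left.

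\section{Redrawing on two sheets and proof of Theorem~\ref{th:main}}\label{sec:main}

We work with drawings on the sphere. A drawing is {\em good} if no edge crosses itself, adjacent edges do not cross, and no two edges cross more than once. It is well known that every crossing-minimal drawing is good.

Throughout this section, $G=(V,E)$ is a graph and $D$ is a crossing-minimal drawing of $CG$, with apex $a$. The edge $av$ is the {\em spoke} of $v$, and $x(v)$ is the number of crossings on it. A {\em crossing pair} is a pair of edges of $G$ that cross in $D$. Let $c$ be the number of crossing pairs, and let $X:=\sum_{v\in V}x(v)$. Spokes do not cross each other, and so
\begin{equation}\label{e:cX}
\ucr(CG)=c+X,\qquad c\ge\ucr(G).
\end{equation}

\subsection{Distributing the vertices and edges between two sheets}

A {\em labelling} is any function $\lambda\colon V\cup E\to\{0,1\}$. We let $\sep(\lambda)$ be the number of crossing pairs whose two edges have different labels, and we define
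\[
\cost(\lambda):=\sum_{e\in E}\ \sum_{\substack{v\in e\\ \lambda(v)\ne\lambda(e)}}x(v).
\]

\begin{lemma}\label{lem:sheets}
For every labelling $\lambda$, the graph $G$ has a drawing with $c-\sep(\lambda)+\cost(\lambda)$ crossings. Consequently,
\begin{equation}\label{e:key}
I(G)\ \ge\ \sep(\lambda)+X-\cost(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Remove from the sphere a small open disk around $a$ that meets $D$ only in initial segments of the spokes. What remains is a closed disk $B$. It contains a drawing of $G$ and, for each $v\in V$, a subarc $R_v$ of the spoke of $v$ that joins $v$ to the boundary of $B$. The arcs $R_v$ are pairwise disjoint. Each $R_v$ is crossed by $x(v)$ edges of $G$, none of them incident with $v$.

Take two copies $B^0$ and $B^1$ of $B$, the {\em sheets}, and identify corresponding boundary points. The result is a sphere. We write $v^i$, $e^i$, and $R_v^i$ for the copies in $B^i$ of $v$, $e$, and $R_v$. Then $P_v:=R_v^0\cup R_v^1$ is an arc from $v^0$ to $v^1$, and the arcs $P_v$ are pairwise disjoint.

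Place each vertex $v$ at the point $v^{\lambda(v)}$, and for each edge $e$ draw the arc $e^{\lambda(e)}$. Two of these arcs cross if and only if they come from a crossing pair with equal labels. This gives $c-\sep(\lambda)$ crossings.

Some of the arcs do not yet reach their endvertices. Fix $v$, and consider the edges $e$ at $v$ with $\lambda(e)\neq\lambda(v)$. Their arcs end at the point $v^{1-\lambda(v)}$, which is not occupied by a vertex and lies on no other drawn arc. The rotation at this point, started at $P_v$, gives a linear order of these arcs. We separate their ends in a small neighborhood of the point, and continue them side by side, in this order, through a narrow band along $P_v$ until they reach $v^{\lambda(v)}$. The extensions in one band do not cross each other. We choose the bands of different vertices to be disjoint.

An edge $f$ that crosses $R_v$ has two copies that cross $P_v$, one in each sheet, and exactly one of them has been drawn. Therefore each extension along $P_v$ has exactly $x(v)$ crossings, and the extensions contribute $\cost(\lambda)$ crossings in total. This completes the required drawing of $G$.

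It follows that $\ucr(G)\le c-\sep(\lambda)+\cost(\lambda)$. Subtracting this from the equality in~(\ref{e:cX}) gives~(\ref{e:key}).
\end{proof}

For a vertex $u$, let $c(u)$ be the number of crossing pairs that contain an edge incident with $u$.

\begin{proposition}\label{pro:vertex}
For every $u\in V$ we have $c(u)\le I(G)$.
\end{proposition}

\begin{proof}
Give label $1$ to $u$ and to the edges incident with $u$, and give label $0$ to everything else. Edges incident with $u$ do not cross each other, so $\sep(\lambda)=c(u)$. Moreover, $\cost(\lambda)$ is the sum of $x(v)$ over the neighbors $v$ of $u$, which is at most $X$. Now apply~(\ref{e:key}).
\end{proof}

\subsection{Random labellings from a partial orientation}

We now use a partial orientation to decide which sheet each edge should be drawn on, once the sheets of the vertices have been chosen.

\begin{proposition}\label{pro:random}
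Let $L\ge5$, and consider a partial orientation of $G$ in which every load is at most $L$. Let $c_U$ be the number of crossing pairs in which both edges are undirected. Then
\[
I(G)\ \ge\ \frac{2(c+c_U)}{L+5}.
\]
\end{proposition}

\begin{proof}
Let $t:=1/L$. Label the vertices independently, giving each of them label $1$ with probability $t$. A directed edge receives the label of its head. An undirected edge receives the larger of the labels of its two ends.

We first bound the expected cost. An undirected edge $uv$ has a label different from that of $v$ exactly when $\lambda(u)=1$ and $\lambda(v)=0$, which has probability $t(1-t)$. A directed edge always agrees with its head, and it disagrees with its tail with probability $2t(1-t)$. Thus the coefficient of $x(v)$ in the expected cost is $t(1-t)$ times the load of $v$, and so
\begin{equation}\label{e:cost}
\mathbb{E}[\cost(\lambda)]\ \le\ t(1-t)LX\ \le\ X.
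\end{equation}

Next we bound the expectation of $\sep(\lambda)$. A directed edge has label $1$ with probability $t$, and an undirected edge has label $1$ with probability $2t-t^2$. The two edges of a crossing pair have four distinct endvertices, and hence their labels are independent. The probability that these labels differ is
\[
2t-2t^2,\qquad 3t-5t^2+2t^3,\qquad\text{or}\qquad 4t-10t^2+8t^3-2t^4,
\]
according to whether the pair contains $j=0$, $1$, or $2$ undirected edges. In each case the probability is at least $(2+j)\,t\,(1-5t/2)$. Since $L\ge5$, we have $(2L-5)(L+5)\ge2L^2$, that is,
\[
t\Bigl(1-\frac{5t}{2}\Bigr)=\frac{2L-5}{2L^2}\ \ge\ \frac1{L+5}.
\]
The sum of $2+j$ over all crossing pairs is at least $2c+2c_U$. Therefore
\begin{equation}\label{e:sep}
\mathbb{E}[\sep(\lambda)]\ \ge\ \frac{2(c+c_U)}{L+5}.
\end{equation}
The result follows by taking expectations in~(\ref{e:key}) and using~(\ref{e:cost}) and~(\ref{e:sep}).
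\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

The drawing $D$ contains a drawing of $G$ with $c$ crossings and a drawing of $U$ with $c_U$ crossings. Hence $c\ge\ucr(G)$ and $c_U\ge\ucr(U)$, and the theorem follows from Proposition~\ref{pro:random}.\hfill$\Box$

\section{Verifying the cone conjecture for regular graphs and other classes}\label{sec:classes}

In this section $k=\ucr(G)\ge1$ and $s=(64k)^{1/4}$. Asymptotic statements refer to sequences of graphs with $k\to\infty$.

To apply Theorem~\ref{th:main} we need to bound degrees in terms of $k$. We use the following result of Hungerl\"ander~\cite[Theorem~1]{Hu}, whose proof extends that of the Harary-Hill formula~\cite{OpenAI}: every graph $H$ with $n$ vertices and $m$ edges satisfies
\begin{equation}\label{e:linear}
\ucr(H)\ \ge\ \binom r2\left(m-(r+1)n+\binom{r+2}2\right)
\end{equation}
for every integer $r$ with $1\le r<n$. The first part of the next lemma is essentially a consequence noted in~\cite{Hu}. The second part says that the first is close to tight only for almost complete graphs.

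\begin{lemma}\label{lem:density}
Let $H$ be a graph with $n$ vertices and average degree $\delta\ge6$.
\begin{itemize}
\item[(i)] We have $\ucr(H)\ge(\delta-6)^4/64$. In particular, every graph $G$ satisfies $\mad(G)\le s+6$.
\item[(ii)] Fix $\epsilon\in(0,1/2]$. If $n\ge(1+\epsilon)\delta$, then $\ucr(H)\ge\bigl(1+\frac58\epsilon^2-o(1)\bigr)\delta^4/64$ as $\delta\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $m-(r+1)n=n(\delta/2-r-1)$.

For (i), let $r=\lfloor\delta/2\rfloor-1$. Then $2\le r<n$ and $\delta/2-r-1\ge0$, so~(\ref{e:linear}) gives
\[
\ucr(H)\ \ge\ \binom r2\binom{r+2}2\ \ge\ \frac{(r-1)^4}{4}\ \ge\ \frac{(\delta-6)^4}{64}.
\]
If $\mad(G)\ge6$, applying this to a subgraph of $G$ with average degree $\mad(G)$ gives $\mad(G)\le s+6$. If $\mad(G)<6$, there is nothing to prove.

For (ii), put $\eta=\epsilon/4$, $\rho=1/2-\eta$, and $r=\lfloor\rho\delta\rfloor$. If $\delta$ is large, then $\delta/2-r-1\ge\eta\delta-1>0$, so the right-hand side of~(\ref{e:linear}) does not increase when $n$ is replaced by $(1+\epsilon)\delta$. Since $\eta+\rho^2/2=(1/2+\eta)^2/2$, we obtain
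\[
\frac{\ucr(H)}{\delta^4}\ \ge\ \frac{\rho^2}{2}\Bigl((1+\epsilon)\eta+\frac{\rho^2}{2}\Bigr)-o(1)
=\frac14\Bigl(\frac14-\eta^2\Bigr)^2+\frac{\epsilon\eta\rho^2}{2}-o(1).
\]
The first term is at least $1/64-\epsilon^2/128$. As $\rho\ge3/8$, the second is at least $9\epsilon^2/512$. Their sum is at least $1/64+5\epsilon^2/512$, as required.
\end{proof}

For regular graphs, no edge needs to be directed.

\begin{theorem}\label{th:regular}
Every regular graph $G$ with crossing number $k$ satisfies
\[
\ucr(CG)\ \ge\ k+\sqrt2\,k^{3/4}-\tfrac{11}{2}\,k^{1/2}.
\]
Moreover, if a sequence of regular graphs has $I(G)\le(\sqrt2+o(1))k^{3/4}$, then these graphs have $n=(1+o(1))s$ vertices and degree $(1-o(1))n$.
\end{theorem}

\begin{proof}
Let $d$ be the degree of $G$. By Lemma~\ref{lem:density}(i), $d\le s+6$. Theorem~\ref{th:main}, with $U=G$ and $L=s+6$, gives
\[
I(G)\ \ge\ \frac{4k}{s+11}\ \ge\ \frac{4k}{s}-\frac{44k}{s^2}\ =\ \sqrt2\,k^{3/4}-\tfrac{11}{2}\,k^{1/2}.
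\]

Now suppose that $I(G)\le(4+o(1))k/s$. Theorem~\ref{th:main}, with $U=G$ and $L=\max(d,5)$, shows that $d\ge(1-o(1))s$. Thus $d=(1+o(1))s$ and $k=(1+o(1))d^4/64$. By Lemma~\ref{lem:density}(ii), for each fixed $\epsilon>0$ we eventually have $n<(1+\epsilon)d$. Since $n>d$, the result follows.
\end{proof}

The second part of Theorem~\ref{th:regular} confirms, for regular graphs, the expectation expressed in~\cite{AADM} that the smallest increments come from graphs close to complete graphs.

A few vertices of arbitrarily large degree do no harm, because we can direct their edges towards them.

\begin{theorem}\label{th:few}
Let $d\ge5$, and suppose that $G$ has $h$ vertices of degree greater than $d$. Then
\[
I(G)\ \ge\ \frac{4k}{d+4h+5}.
\]
In particular, the cone conjecture holds for graphs in which all but $o(s)$ vertices have degree at most $(1+o(1))s$.
\end{theorem}

\begin{proof}
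Let $W$ be the set of vertices of degree greater than $d$. Direct each edge that meets $W$ so that its head is in $W$, and leave the other edges undirected. A vertex outside $W$ is the tail of at most $h$ edges, so its load is at most $d+h$. A vertex of $W$ is incident with no undirected edge and is the tail of fewer than $h$ edges. Thus every load is at most $L:=d+2h$.

Take $D$, $c$, and $c_U$ as in Section~\ref{sec:main}. A crossing pair not counted by $c_U$ contains an edge that meets $W$, and so Proposition~\ref{pro:vertex} gives $c_U\ge c-hI(G)$. By Proposition~\ref{pro:random},
\[
(d+2h+5)\,I(G)\ \ge\ 2(c+c_U)\ \ge\ 4k-2hI(G),
\]
which is the claimed inequality.
\end{proof}

By Lemma~\ref{lem:density}(i), this class contains all graphs whose maximum degree is at most $(1+o(1))\mad(G)$. These include the disjoint unions of two complete graphs that are used in~\cite{AADM} to attain the conjectured value for every $k$.

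For graphs with no restriction on their degrees, we need orientations with small outdegrees. The case $Q=\emptyset$ of the next lemma is a classical theorem of Hakimi~\cite{Ha}, and the usual proof covers the other case as well.

\begin{lemma}\label{lem:orient}
Let $Q\subseteq V(G)$ be either empty or a set that induces a subgraph of average degree $\mad(G)$. Then the edges not contained in $Q$ can be directed so that no tail is in $Q$, and every vertex is the tail of at most $\lceil\mad(G)/2\rceil$ edges.
\end{lemma}

\begin{proof}
Write $\mu=\mad(G)/2$, and let $m(S)$ be the number of edges induced by a vertex set $S$. Then $m(S)\le\mu|S|$ for all $S$, with equality for $S=Q$. Let $F$ be any set of edges not contained in $Q$, and let $T$ be the set of their ends outside $Q$. Then
\[
|F|\ \le\ m(Q\cup T)-m(Q)\ \le\ \mu|T|.
\]
By Hall's theorem, applied with $\lceil\mu\rceil$ copies of each vertex outside $Q$, we can assign each edge not contained in $Q$ to one of its ends outside $Q$, so that no vertex receives more than $\lceil\mu\rceil$ edges. We let the assigned end be the tail.
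\end{proof}

With $Q=\emptyset$, every edge is directed and every load is less than $\mad(G)+2$. Theorem~\ref{th:main}, with $L=\mad(G)+5$, then gives
\begin{equation}\label{e:mad}
I(G)\ \ge\ \frac{2k}{\mad(G)+10}.
\end{equation}
This has two immediate consequences, the second of which uses Lemma~\ref{lem:density}(i).

\begin{corollary}\label{cor:sparse}
If $\mad(G)\le s/2$, then $I(G)\ge 4k/(s+20)$. In particular, the cone conjecture holds for these graphs.\hfill$\Box$
\end{corollary}

\begin{corollary}\label{cor:all}
Every graph $G$ satisfies
\[
I(G)\ \ge\ \frac{2k}{s+16}\ \ge\ \frac{k^{3/4}}{\sqrt2}-4k^{1/2}.
\]
\end{corollary}

Inequality~(\ref{e:mad}) is weakest when $\mad(G)$ is close to its largest possible value. In that case we recover the lost factor of two by leaving a densest subgraph undirected.

\begin{theorem}\label{th:dense}
The cone conjecture holds for graphs with $\mad(G)\ge(1-o(1))s$.
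\end{theorem}

\begin{proof}
Let $Q$ induce a subgraph $U$ with average degree $\delta=\mad(G)$. By the hypothesis and Lemma~\ref{lem:density}(i), we have $\delta=(1+o(1))s$ and $\ucr(U)\ge(1-o(1))k$. On the other hand, $\ucr(U)\le k=(1+o(1))\delta^4/64$, and so Lemma~\ref{lem:density}(ii) implies that $|Q|\le(1+o(1))s$.

Leave the edges of $U$ undirected, and direct the other edges as in Lemma~\ref{lem:orient}. Each vertex of $Q$ has load at most $|Q|-1$. Every other vertex has load less than $\delta+2\le|Q|+1$. Theorem~\ref{th:main}, with $L=|Q|+1$, gives
\[
I(G)\ \ge\ \frac{2\,(k+\ucr(U))}{|Q|+6}\ \ge\ (4-o(1))\frac ks .\qedhere
\]
\end{proof}

In particular, the conjecture holds for every graph that contains a complete subgraph $K_n$ and has crossing number $(1+o(1))\ucr(K_n)$, however many other vertices and edges it has.

\section{Concluding remarks}\label{sec:remarks}

Our results restrict the form of a possible counterexample to the cone conjecture. Fix $\epsilon\in(0,1)$, and suppose that a sequence of graphs with $k\to\infty$ satisfies $I(G)\le(1-\epsilon)\sqrt2\,k^{3/4}$. By~(\ref{e:mad}) and Theorem~\ref{th:dense}, there is a $\gamma>0$ such that eventually
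\[
\Bigl(\frac12+\gamma\Bigr)s\ \le\ \mad(G)\ \le\ (1-\gamma)s .
\]
By Theorem~\ref{th:few}, these graphs also have at least $(\epsilon/8-o(1))s$ vertices of degree greater than $(1+\epsilon/2)s$. So each of them contains a subgraph of average degree proportional to $s$, and has many vertices whose degree is well above the average degree of every subgraph. We have not been able to rule out such graphs.

The difficulty is visible in the proof of Proposition~\ref{pro:random}. Directing an edge relieves its head of any load, but it also roughly halves the probability that the edge moves to the other sheet. To close the remaining gap by this method, one would need more information on how the crossings of an optimal drawing are shared between the edges of a dense subgraph and the edges that attach it to vertices of small degree.

\begin{thebibliography}{9}

\bibitem{AADM}
C.~A. Alfaro, A.~Arroyo, M.~Der\v{n}\'ar, and B.~Mohar.
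The crossing number of the cone of a graph.
arXiv:1608.07680, 2016.

\bibitem{Ha}
S.~L. Hakimi.
On the degrees of the vertices of a directed graph.
{\em J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{HH}
F.~Harary and A.~Hill.
On the number of crossings in a complete graph.
{\em Proc. Edinburgh Math. Soc.} 13 (1963), 333--338.

\bibitem{Hu}
P.~Hungerl\"ander.
A crossing lemma with constant $2/27$.
arXiv:2612.44886, 2026.

\bibitem{OpenAI}
OpenAI.
The crossing number of complete graphs.
Preprint, 2026. Available at {\tt github.com/openai/math}.

\end{thebibliography}

\end{document}
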